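\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal{H}_N}
\newcommand{\err}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The optimal rate of strong replica symmetry for disordered log-concave Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, Panchenko and S\'aenz showed that the multioverlaps of a suitably regularised log-concave Gibbs measure concentrate when its free entropy does. We determine the worst-case rate of this concentration for every multioverlap, up to a constant factor, as a function of the system size, the regularisation and the free entropy fluctuations. The upper bound needs neither exchangeability nor smoothness, and uses log-concavity only through a sub-Gaussian estimate. Matching examples identify the weakest regularisation that forces strong replica symmetry. Without any regularisation, we show that strong replica symmetry holds, and survives all sub-extensive concave modifications of the Hamiltonian, exactly when the limiting free entropy is differentiable at zero in the ridge parameter.
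\end{abstract}

\section{Introduction}

A disordered system is \emph{strongly replica symmetric} if all its multioverlaps concentrate with respect to the Gibbs measure and the disorder together. For exchangeable systems this makes distinct spins asymptotically independent, which is the input that cavity computations for sparse models require. The property has been proved, after a small perturbation, for ferromagnets \cite{BCM} and for Bayes optimal inference \cite{BP}; a finitary form of the latter result is given in \cite{DM}.

The closest work to this one is that of Barbier, Panchenko and S\'aenz \cite{BPS}. They consider smooth, exchangeable, concave Hamiltonians on $[-1,1]^N$ with a ridge term $-\eps_N\|\sigma\|^2/2$. They assume that the free entropy has variance at most $v_N$ under every deterministic perturbation bounded by $s_N$, where $1+\sqrt{v_N}\ll s_N\ll N$, and they deduce strong replica symmetry. The proof takes $\eps_N=(s_N/N)^{1/3}$. It passes through subsequential Aldous--Hoover limits and gives no rate.

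Rates are known for the usual overlaps when the disorder has more structure. Talagrand's analysis of the Shcherbina--Tirozzi model \cite[Chapter 3]{Tal} gives variance $O(1/N)$; see also \cite{BCPS,CCM}, and \cite{MRS} for a version based on a log-Sobolev inequality. Posterior marginals of log-concave generalised linear models are identified in \cite{SS}. These works use specific Hamiltonians with Gaussian couplings. We know of no rate for general multioverlaps under free entropy concentration alone.

Here we find the optimal one. If the perturbed free entropies have standard deviation at most $w\ge1$, the worst-case variance of a multioverlap of $n$ replicas is of order
\[
\min\Big\{1,\ \frac{w}{N\eps_N}+\frac{w^2}{s_N^2}\,\ln^{2(n-2)_+}\!\Big(e+\min\Big\{w,\frac{s_N}{w}\Big\}\Big)\Big\}.
\]
Every term is necessary, including the logarithm. When $v_N$ is of order $N$, the threshold for the regularisation is therefore $\eps_N\gg N^{-1/2}$, whereas the choice made in \cite{BPS} has $\eps_N\gg N^{-1/6}$. We also characterise when the regularisation can be dropped in a stable way. The criterion is differentiability of the limiting free entropy, a condition which has been linked to concentration in other settings \cite{AC,CI}.

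Two ideas are borrowed. Probing multioverlaps by Poisson perturbations comes from \cite{DF,BP,BPS}. The differential inequality that controls the perturbed system adapts the replica coupling argument of Guerra and Toninelli \cite{GT}. Thanks to it, our perturbations need not preserve log-concavity. They give access to a generating function of the multioverlaps, whose coefficients we then extract one dyadic scale at a time.

\paragraph{Organisation of the paper.} Section \ref{sec:setting} states the hypotheses and the main results. Section \ref{sec:inter} defines the perturbation and states three estimates obtained from it. Section \ref{sec:tech} collects standard tools, and Section \ref{sec:proofs} contains the proofs.

\section{Setting and main results}\label{sec:setting}

Let $G$ be a probability measure on $\R^N$ that depends measurably on a random element $J$, the disorder. Given $J$, the replicas $\sigma^1,\sigma^2,\dots$ are independent samples from $G$, and $\la\cdot\ra$ is the average over them. The symbols $\E$, $\Var$ and $\sd:=\sqrt{\Var}$ refer to the disorder. Constants $C,c>0$ may change from line to line and depend only on their subscripts.

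\paragraph{Log-concave models.} A \emph{log-concave model with regularisation $\eps\ge0$} is a measure
\begin{equation}\label{eq:model}
G(d\sigma)\propto\exp\Big(\HH(\sigma\mid J)-\frac\eps2\|\sigma\|^2\Big)\,d\sigma\quad\text{on }\Sigma_N:=[-1,1]^N,
\end{equation}
where $\HH(\cdot\mid J):\Sigma_N\to\R$ is concave. A random Hamiltonian or measure is \emph{exchangeable} if its law is invariant under permutations of the coordinates.

\paragraph{Thermal concentration.} Let $\kappa>0$. Our first hypothesis is that almost surely, for all $1$-Lipschitz functions $h_1,\dots,h_N$ and all $\lambda\in\R$,
\begin{equation}\tag{T}\label{T}
\ln\big\la e^{\lambda(A-\la A\ra)}\big\ra\le\frac{\lambda^2}{2\kappa},\qquad\text{where } A=\frac1N\sum_{i=1}^Nh_i(\sigma_i).
\end{equation}
Every model \eqref{eq:model} with $\eps>0$ satisfies \eqref{T} with $\kappa=N\eps$; see Section \ref{sec:tech}.

\paragraph{Perturbed free entropy variance.} Let $s>0$ and $w\ge1$. Our second hypothesis is
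\begin{equation}\tag{F}\label{F}
\Var\ln\la e^{V}\ra\le w^2\quad\text{for every deterministic continuous $V$ with }\sup|V|\le s.
\end{equation}
For the model \eqref{eq:model}, let $F^{(V)}$ be the log-partition function after adding $V$ to the exponent. The quantity used in \cite{BPS} is $v_N:=\sup_{|V|\le s}\Var F^{(V)}$. Since $\ln\la e^V\ra=F^{(V)}-F^{(0)}$, hypothesis \eqref{F} holds with $w=\max\{1,2\sqrt{v_N}\}$.

\paragraph{Multioverlaps.} For a vector $k=(k_1,\dots,k_n)$ of positive integers, and for deterministic $1$-Lipschitz functions $h_{i,l}:\R\to[-1,1]$, put
\[
R^{(k)}:=\frac1N\sum_{i=1}^N\prod_{l=1}^n(\sigma_i^l)^{k_l},\qquad
R^{h}:=\frac1N\sum_{i=1}^N\prod_{l=1}^nh_{i,l}(\sigma_i^l).
\]
On $\Sigma_N$, the ratio $R^{(k)}/(k_1\cdots k_n)$ is of the form $R^h$. We measure fluctuations by
\[
\err(R):=\E\big\la(R-\E\la R\ra)^2\big\ra.
\]
Strong replica symmetry means that $\err(R^{(k)})\to0$ as $N\to\infty$ for every $k$.

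\subsection{Main results}

Define
\[
\Lambda:=e+\min\Big\{w,\frac sw\Big\},\qquad
\rho_n(\kappa,s,w):=\min\Big\{1,\ \frac w\kappa+\frac{w^2}{s^2}(\ln\Lambda)^{2(n-2)_+}\Big\}.
\]

\begin{theorem}[Quantitative strong replica symmetry]\label{thm:upper}
If \eqref{T} and \eqref{F} hold, then every multioverlap $R^h$ of $n$ replicas satisfies
\[
\err(R^h)\le C_n\,\rho_n(\kappa,s,w).
\]
In particular, $\err(R^{(k)})\le C_k\,\rho_n(N\eps,s,w)$ for every log-concave model with regularisation $\eps>0$ that satisfies \eqref{F}.
\end{theorem}

The first statement allows discrete or unbounded spins. As an instance of the second, let $\HH$ be the sum of a deterministic concave function, such as $-\|\sigma\|_1$, and $O(N)$ independent concave terms whose supremum norms have uniformly bounded second moments. The Efron--Stein inequality gives \eqref{F} with $w=O(\sqrt N)$ for every $s$. Hence each multioverlap has variance $O(1/(\eps\sqrt N))$.

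The bound cannot be improved for any multioverlap or any value of the parameters, even among smooth exchangeable models.

\begin{theorem}[Optimality]\label{thm:lower}
For all $k=(k_1,\dots,k_n)$, $N\ge1$, $\eps\in(0,1]$, $s>0$ and $w\ge1$, there is a log-concave model with regularisation $\eps$ and a smooth exchangeable Hamiltonian that satisfies \eqref{F}, $v_N\le w^2$, and
\[
\err(R^{(k)})\ge c_k\,\rho_n(N\eps,s,w).
\]
\end{theorem}

The two theorems immediately give the exact range of validity of strong replica symmetry.

\begin{corollary}[Sharp threshold]\label{cor:threshold}
Let $\eps_N\in(0,1]$, $s_N>0$ and $w_N\ge1$. Strong replica symmetry holds for all sequences of log-concave models with these parameters if and only if
\[
w_N=o\big(\min\{N\eps_N,s_N\}\big).
\]
\end{corollary}

For $\eps_N=(s_N/N)^{1/3}$ and $s_N\le N$ we have $N\eps_N\ge s_N$, so we recover \cite[Theorem 2]{BPS} with the regularisation chosen in its proof. The standing conditions of that paper ask only for $\eps_N\to0$ and $N\eps_N\to\infty$. These alone do not suffice, as Theorem \ref{thm:lower} shows with $\eps_N=N^{-1/2}$, $w_N=N^{1/2}$ and $s_N=N^{3/4}$.

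Spins decouple at the same rate.

\begin{corollary}[Quantitative spin independence]\label{cor:indep}
Suppose that $G$ is exchangeable and satisfies \eqref{T} and \eqref{F}. For $r\le N$ and $1$-Lipschitz functions $h_{j,l}:\R\to[-1,1]$,
\[
\Big|\E\Big\la\prod_{j=1}^r\prod_{l=1}^nh_{j,l}(\sigma_j^l)\Big\ra-\prod_{j=1}^r\E\Big\la\prod_{l=1}^nh_{j,l}(\sigma_j^l)\Big\ra\Big|
\le C_{n,r}\Big(\rho_n(\kappa,s,w)+\frac1N\Big).
\]
\end{corollary}

Our last result concerns the model \eqref{eq:model} with no regularisation. For that model set
\[
\varphi_N(\eps):=\frac1N\E\ln\big\la e^{-\eps\|\sigma\|^2/2}\big\ra\quad(\eps\in\R),\qquad
D_N(\eps):=\frac{\varphi_N(\eps)+\varphi_N(-\eps)}{\eps}\quad(\eps>0).
\]
By convexity, $D_N$ is non-negative and non-decreasing. A \emph{sub-extensive modification} is a sequence of concave Hamiltonians $\HH'$, which may involve additional disorder, such that $\sup|\HH'-\HH|\le b_N$ almost surely for some deterministic $b_N=o(N)$.

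\begin{theorem}[Removing the regularisation]\label{thm:unreg}
An unregularised log-concave model satisfying \eqref{F} obeys
\begin{equation}\label{eq:unreg}
\err(R^{(k)})\le C_k\inf_{0<\eps\le s/N}\Big(\frac{w}{N\eps}+D_N(\eps)\Big).
\end{equation}
For a sequence of such models with $s=N$ and $w=o(N)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\lim_{\eps\downarrow0}\limsup_{N\to\infty}D_N(\eps)=0$.
\item Every sub-extensive modification, including $\HH$ itself, is strongly replica symmetric.
\item $\err(\|\sigma\|^2/N)\to0$ for every sub-extensive modification.
\end{enumerate}
\end{theorem}

If $\varphi_N$ converges near $0$, condition (i) says that the limit is differentiable at $0$.

\section{Intermediate results for the perturbed model}\label{sec:inter}

In this section we assume \eqref{T} and \eqref{F}. Call a deterministic family $f=(f_1,\dots,f_N)$ of functions on $\R$ \emph{admissible} if each $f_i$ is $1/16$-Lipschitz and $|f_i|\le1/16$. Fix such a family and write
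\[
x_i^l:=f_i(\sigma_i^l),\qquad m_i:=\la x_i\ra,\qquad Q_p:=\frac1N\sum_{i}x_i^1\cdots x_i^p,\qquad q_p:=\la Q_p\ra=\frac1N\sum_i m_i^p.
\]
Superscripts on $x_i$ are replica indices, and are omitted when there is only one replica. By polarisation, Theorem \ref{thm:upper} will reduce to a bound on $\sd(q_n)$. For $z\in[-1,1]$ let
\[
\ell_z(u):=\frac{\ln(1+zu)-zu}{z^2}\quad(z\ne0),\qquad \ell_0(u):=-\frac{u^2}2,
\]
and define the generating function
\begin{equation}\label{eq:M}
M(z):=\frac1N\sum_i\ell_z(m_i)=\sum_{p\ge2}\frac{(-1)^{p-1}}{p}\,q_p\,z^{p-2}.
\end{equation}

\paragraph{Compensated Poisson perturbation.} Let $\alpha=\sum_z\alpha_z\delta_z$ be a non-negative measure with finite support in $[-1,1]\setminus\{0\}$. Let $\pi_{i,z}$ be Poisson variables of means $\alpha_z/(Nz^2)$, independent of each other and of $J$. We write $\E_\pi$ for the expectation over them. The perturbation is
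\begin{equation}\label{eq:V}
V_\alpha(\sigma):=\sum_{i,z}\Big(\pi_{i,z}\ln(1+zx_i)-\frac{\alpha_z}{Nz}\,x_i\Big).
\end{equation}
Let $\la\cdot\ra_\alpha$ be the replica average for the measure proportional to $e^{V_\alpha}G$. Let $V_\alpha^*$ be the expression \eqref{eq:V} with each $x_i$ replaced by $m_i$, and put $W_\alpha:=V_\alpha-V^*_\alpha$. Note that $\E_\pi V_\alpha^*=\int M\,d\alpha$.

\begin{proposition}[Stability under the perturbation]\label{prop:stab}
If $\alpha$ has mass at most $t>0$, then almost surely
\begin{equation}\label{eq:W}
-\frac{40t^2}{\kappa}\le\E_\pi\ln\la e^{W_\alpha}\ra\le\ln\E_\pi\la e^{W_\alpha}\ra\le\frac{2t^2}{\kappa},
\end{equation}
and, for all $p\ge1$,
\begin{equation}\label{eq:stab}
\big|\E_\pi\la Q_p\ra_\alpha-q_p\big|\le C\,4^{-p}\,\frac t\kappa.
\end{equation}
\end{proposition}

Combining this with \eqref{F} controls the integrals of $M$. Below, $\|\gamma\|$ is the total variation norm and
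\[
\Delta:=\sqrt{w/\kappa}+w/s.
\]

\begin{proposition}[Concentration of the generating function]\label{prop:gen}
Let $d\ge0$ be an integer, and let $\gamma$ be a signed measure on $[-1,1]$ with $\int z^r d\gamma=0$ for all integers $0\le r<d$. Then
\[
\sd\Big(\int M\,d\gamma\Big)\le C\|\gamma\|\Big(2^{-d}\sqrt{\frac w\kappa}+\frac ws\Big).
\]
Moreover, $\sd(q_1)+\sd(q_2)\le C\Delta$.
\end{proposition}

The third estimate loses a factor $\Lambda^2$ but decays geometrically in the number of replicas.

\begin{proposition}[A bound for all orders]\label{prop:rough}
For all $p\ge2$, $\ \sd(q_p)\le C\,4^{-p}\Lambda^2\Delta$.
\end{proposition}

\section{Technical background}\label{sec:tech}

\subsection{Transport and concentration}

We use the following form of Talagrand's transport inequality \cite{BL}. If $\mu$ has density proportional to $e^{H(\sigma)-\eps\|\sigma\|^2/2}$ on a convex set, with $H$ concave and $\eps>0$, then every probability measure $\nu$ satisfies
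\begin{equation}\label{eq:T2}
\mathcal W_2(\nu,\mu)^2\le\frac2\eps\KL(\nu\,|\,\mu).
\end{equation}
Here $\mathcal W_2$ is the quadratic Wasserstein distance and $\KL$ is the relative entropy.

This implies \eqref{T} with $\kappa=N\eps$ for the model \eqref{eq:model}. Indeed, $A$ is $N^{-1/2}$-Lipschitz, so for $\nu\propto e^{\lambda A}G$ and $u=\KL(\nu\,|\,G)$ we have
\[
\ln\la e^{\lambda(A-\la A\ra)}\ra=\lambda\big(\nu(A)-\la A\ra\big)-u\le|\lambda|\sqrt{\frac{2u}{N\eps}}-u\le\frac{\lambda^2}{2N\eps}.
\]

Call $B=N^{-1}\sum_ih_i(\sigma_i^1,\dots,\sigma_i^p)$ an \emph{$L$-average} if there are $L_1,\dots,L_p$ with sum at most $L$ such that each $h_i$ is $L_l$-Lipschitz in its $l$-th argument. The $h_i$ may depend on $J$.

\begin{lemma}[Thermal concentration for several replicas]\label{lem:rep}
Under \eqref{T}, every $L$-average satisfies
\[
\ln\la e^{B-\la B\ra}\ra\le\frac{L^2}{2\kappa}\qquad\text{and}\qquad\la(B-\la B\ra)^2\ra\le\frac{L^2}\kappa.
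\]
\end{lemma}
\begin{proof}
Integrate the replicas one at a time. By \eqref{T}, replacing $B$ in the exponent by its mean over $\sigma^l$ costs a factor of at most $e^{L_l^2/(2\kappa)}$. It does not increase the other Lipschitz constants. For the variance, apply the first bound to $\lambda B$ and let $\lambda\to0$.
\end{proof}

\subsection{Coefficients of bounded polynomials}

The next lemma is the dual form of a classical inequality of Bernstein type.

\begin{lemma}[Coefficient extraction]\label{lem:coef}
For integers $j,d\ge1$ there is a signed measure $\gamma_d$ on $[-1,1]$ with $\|\gamma_d\|\le5d^j$ and $\int z^rd\gamma_d=\mathbf 1_{r=j}$ for $0\le r<d$. One may take $\gamma_1=0$.
\end{lemma}
\begin{proof}
Let $P$ be a polynomial of degree less than $d$ with $|P|\le1$ on $[-1,1]$. The maximum principle, in the variable $e^{\pm\ii\xi}$, gives $|P(\sin\xi)|\le e^{d|\operatorname{Im}\xi|}$. The Taylor coefficients of $\arcsin$ are non-negative with sum $\pi/2$, so $|\arcsin z|\le\pi|z|/2$ on the unit disc. Thus $|P|\le e^{\pi/2}<5$ on the circle $|z|=1/d$. By Cauchy's estimate, the coefficient of $z^j$ in $P$ has modulus at most $5d^j$. The Hahn--Banach and Riesz theorems now provide $\gamma_d$.
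\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of stability under the perturbation [Proposition \ref{prop:stab}]}

Fix $J$ and put
\[
\Phi(\alpha):=\E_\pi\ln\la e^{V_\alpha}\ra,\qquad \psi(\alpha):=\E_\pi\ln\la e^{W_\alpha}\ra=\Phi(\alpha)-\int M\,d\alpha.
\]
For a Poisson variable $\pi$ of mean $u$ one has $\frac{d}{du}\E g(\pi)=\E[g(\pi+1)-g(\pi)]$. Since $\ln\la e^{V_\alpha}\ra$ grows at most linearly in the $\pi_{i,z}$, we may differentiate term by term. Including the derivative of the compensating term, we get
\begin{equation}\label{eq:der}
\frac{\partial\Phi}{\partial\alpha_z}=\E_\pi\frac1N\sum_i\ell_z(\la x_i\ra_\alpha)=\sum_{p\ge2}\frac{(-1)^{p-1}}p\,\E_\pi\la Q_p\ra_\alpha\,z^{p-2}.
\end{equation}

\emph{Step 1: annealed moments.} Let $y_{i,z}^l:=(x_i^l-m_i)/(1+zm_i)$. As a function of $\sigma_i^l$, it is centred, bounded by $2/15$ and $1/15$-Lipschitz. Moreover,
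\[
W_\alpha(\sigma^l)=\sum_{i,z}\Big(\pi_{i,z}\ln(1+zy^l_{i,z})-\frac{\alpha_z}{Nz}(1+zm_i)\,y^l_{i,z}\Big).
\]
The Poisson generating function gives $\E_\pi\exp\sum_{l\le p}W_\alpha(\sigma^l)=e^{A_p}$, where
\[
A_p=\frac1N\sum_{i,z}\alpha_z\Big(\sum_{\substack{S\subseteq\{1,\dots,p\}\\|S|\ge2}}z^{|S|-2}\prod_{l\in S}y^l_{i,z}-m_i\sum_{l\le p}y^l_{i,z}\Big).
\]
Independence of the replicas gives $\la A_p\ra=0$. The derivative of the bracket in $y^l_{i,z}$ has modulus at most $(17/15)^{p-1}$, and $p(17/15)^{p-1}/15\le2^p$. Hence $A_p$ is a $2^pt$-average. Lemma \ref{lem:rep} with $p=1$ yields the last inequality in \eqref{eq:W}. The middle one is Jensen's inequality.

\emph{Step 2: coupled replicas.} Let $B$ be an $L$-average of $p$ replicas with $\la B\ra=0$, and let $\lambda\in\R$. Two applications of Jensen's inequality, followed by Lemma \ref{lem:rep}, give
\begin{align}
\lambda\,\E_\pi\la B\ra_\alpha&\le\E_\pi\ln\la e^{\lambda B}\ra_\alpha
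=\E_\pi\ln\big\la e^{\lambda B+\sum_{l\le p}W_\alpha(\sigma^l)}\big\ra-p\,\psi(\alpha)\notag\\
&\le\ln\la e^{\lambda B+A_p}\ra-p\,\psi(\alpha)
\le\frac{(|\lambda|L+2^pt)^2}{2\kappa}-p\,\psi(\alpha).\label{eq:coupled}
\end{align}

\emph{Step 3: a differential inequality.} Let $g(u):=-\psi(u\alpha)$ for $u\in[0,1]$. On $[-1/16,1/16]$ we have $|\ell_z'|\le1/15$ and $\ell_z''\ge-2$. By \eqref{eq:der} and Taylor's formula,
\[
g'(u)=\E_\pi\frac1N\sum_{i,z}\alpha_z\big(\ell_z(m_i)-\ell_z(\la x_i\ra_{u\alpha})\big)\le t\,\E_\pi\la B\ra_{u\alpha},
\]
where
\[
B:=\frac1N\sum_i\Big(b_i(x_i^1-m_i)+(x_i^1-m_i)(x_i^2-m_i)\Big),\qquad b_i:=-\frac1t\sum_z\alpha_z\ell'_z(m_i).
\]
This $B$ is a centred $1$-average of two replicas. Inequality \eqref{eq:coupled} for $u\alpha$, with $\lambda=t$, therefore gives
\[
g'(u)\le\frac{25t^2}{2\kappa}+2g(u).
\]
As $g(0)=0$, we get $g(1)\le\frac{25}4(e^2-1)t^2/\kappa\le40t^2/\kappa$. This completes the proof of \eqref{eq:W}.

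\emph{Step 4: conclusion.} The function $Q_p-q_p$ is a centred $L$-average with $L=p16^{-p}$. Taking $\lambda=\pm2^pt/L$ in \eqref{eq:coupled} and using \eqref{eq:W}, we obtain
\[
\big|\E_\pi\la Q_p\ra_\alpha-q_p\big|\le p16^{-p}\big(2^{p+1}+40p2^{-p}\big)\frac t\kappa\le C4^{-p}\frac t\kappa.
\]
This is \eqref{eq:stab}.\qed

\subsection{Proof of concentration of the generating function [Proposition \ref{prop:gen}]}

To use \eqref{F} we must truncate the perturbation. Let $\bar V_\alpha:=\max\{-s,\min\{V_\alpha,s\}\}$. For fixed Poisson variables, this is a continuous function of $\sigma$ that is bounded by $s$ and does not depend on $J$.

\begin{lemma}[Truncation]\label{lem:trunc}
If $\alpha$ has mass at most $s$, then $\E_\pi\big|\ln\la e^{V_\alpha}\ra-\ln\la e^{\bar V_\alpha}\ra\big|\le3$ for every $J$. Consequently $\sd(\Phi(\alpha))\le4w$.
\end{lemma}
\begin{proof}
We omit the index $\alpha$. For $-2\le r\le4$ and $|u|\le1/16$ we have $(1+u)^r-1-ru\le8u^2$. Hence, for every $\sigma$,
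\begin{equation}\label{eq:mom}
\ln\E_\pi e^{rV(\sigma)}=\sum_{i,z}\frac{\alpha_z}{Nz^2}\big((1+zx_i)^r-1-rzx_i\big)\le s.
\end{equation}
Pointwise, $e^{\bar V}\le e^V+e^{-s}$, $\ e^V\le e^{\bar V}+e^{2V-s}$ and $e^{-\bar V}\le1+e^{-V}$. Together with $1/\la e^U\ra\le\la e^{-U}\ra$, these give
\[
\frac{\la e^{\bar V}\ra}{\la e^V\ra}\le1+e^{-s}\la e^{-V}\ra,\qquad
\frac{\la e^{V}\ra}{\la e^{\bar V}\ra}\le1+e^{-s}\la e^{2V}\ra\la1+e^{-V}\ra.
\]
Therefore
\[
\big|\ln\la e^{V}\ra-\ln\la e^{\bar V}\ra\big|\le e^{-s}\big\la e^{-V(\sigma^1)}+e^{2V(\sigma^1)}+e^{2V(\sigma^1)-V(\sigma^2)}\big\ra.
\]
By \eqref{eq:mom} and the Cauchy--Schwarz inequality, each of the three terms in the bracket has $\E_\pi$-mean at most $e^s$. This proves the first claim. Minkowski's inequality and \eqref{F} then give $\sd(\Phi(\alpha))\le\E_\pi\sd(\ln\la e^{\bar V}\ra)+3\le4w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
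Let $0<t\le s$. First let $\gamma$ be any signed measure with $\|\gamma\|\le1$ and finite support in $[-1,1]\setminus\{0\}$. Write $\gamma=\gamma^+-\gamma^-$ for its Jordan decomposition. All measures on the segment from $t\gamma^-$ to $t\gamma^+$ have mass at most $t$. Integrating \eqref{eq:der} along this segment and using \eqref{eq:stab}, we find
\[
\Big|\frac{\Phi(t\gamma^+)-\Phi(t\gamma^-)}t-\int M\,d\gamma\Big|\le\frac{Ct}\kappa\sum_{r\ge0}4^{-r}\Big|\int z^rd\gamma\Big|.
\]
By Lemma \ref{lem:trunc},
\begin{equation}\label{eq:gen}
\sd\Big(\int M\,d\gamma\Big)\le\frac{8w}t+\frac{Ct}\kappa\sum_{r\ge0}4^{-r}\Big|\int z^rd\gamma\Big|.
\end{equation}
An arbitrary $\gamma$ with $\|\gamma\|\le1$ can be rounded to finer and finer finite grids that avoid $0$. Rounding does not increase the norm, and all moments converge. Since $|q_p|\le16^{-p}$, both sides of \eqref{eq:gen} converge, so \eqref{eq:gen} holds for every such $\gamma$.

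If the moments of order less than $d$ vanish, the right-hand side of \eqref{eq:gen} is at most $8w/t+C4^{-d}t/\kappa$. The choice $t=\min\{s,2^d\sqrt{w\kappa}\}$ proves the first assertion.

Taking $\gamma=\delta_0$ and $d=0$ gives $\sd(q_2)\le C\Delta$. For $q_1$, hypothesis \eqref{T} gives $0\le\ln\la e^{tQ_1}\ra-tq_1\le t^2/(2\kappa)$. By \eqref{F}, $\sd(q_1)\le w/t+t/(2\kappa)$ for $t\le s$. Now take $t=\min\{s,\sqrt{w\kappa}\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rough}}

If $s/w\le w$, then $\Lambda\Delta\ge1$ and the claim follows from $|q_p|\le16^{-p}$. Otherwise $w\le\Lambda$, so it suffices to prove $\sd(q_p)\le C4^{-p}w^2\Delta$.

\emph{Step 1: centred families.} We first show that
\begin{equation}\label{eq:centred}
(\E q_2^2)^{1/2}\le Cw^2\Delta\qquad\text{if }\E m_i=0\text{ for all }i.
\end{equation}
Take $t=\min\{s,\sqrt\kappa\}$ and $\alpha=t\delta_z$ with $z\in(0,1]$. Apply the inequality $|Y|\le2e^Y-Y$ to $Y=\ln\la e^{W_\alpha}\ra=\ln\la e^{V_\alpha}\ra-V_\alpha^*$. By \eqref{eq:W} we get $\E_\pi|Y|\le C$. Lemma \ref{lem:trunc} then shows that $\E_\pi|V_\alpha^*-\ln\la e^{\bar V_\alpha}\ra|\le C$, and \eqref{F} implies
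\[
\E_\pi\E\,|V_\alpha^*-\E V_\alpha^*|\le Cw.
\]
Now write
\[
V^*_\alpha=\sum_i z\Big(\pi_{i,z}-\frac t{Nz^2}\Big)\frac{\ln(1+zm_i)}z+tM(z)
\]
and let $z\downarrow0$ with $N$ fixed. By the central limit theorem and $\E m_i=0$, the variable $V_\alpha^*-\E V_\alpha^*$ converges in law to
\[
\sqrt{t/N}\sum_ig_im_i-\frac t2(q_2-\E q_2),
\]
where the $g_i$ are independent standard Gaussians, independent of $J$. Given $J$, this limit is Gaussian with variance $tq_2$, so its absolute mean is at least $\sqrt{2tq_2/\pi}$. Fatou's lemma gives $\E\sqrt{tq_2}\le Cw$.

By Markov's inequality, every median of $q_2$ is at most $Cw^2/t\le Cw^2\Delta$. The mean differs from a median by at most $\sd(q_2)$, and $\sd(q_2)\le C\Delta$ by Proposition \ref{prop:gen}. This proves \eqref{eq:centred}.

\emph{Step 2: general families.} Let $\bar m_i:=\E m_i$. Taylor's formula gives
\[
\Big|q_p-\frac1N\sum_i\bar m_i^p-\frac pN\sum_i\bar m_i^{p-1}(m_i-\bar m_i)\Big|\le p^216^{2-p}\,\frac1N\sum_i(m_i-\bar m_i)^2.
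\]
The bound on $\sd(q_1)$, applied to the admissible family $(16\bar m_i)^{p-1}f_i$, shows that the linear term has standard deviation at most $Cp16^{-p}\Delta$. The bound \eqref{eq:centred}, applied to the admissible family $(f_i-\bar m_i)/2$, shows that the right-hand side has $L^2$ norm at most $Cp^216^{-p}w^2\Delta$. The claim follows.\qed

\subsection{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:indep}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We claim that every admissible family satisfies
\begin{equation}\label{eq:qn}
\sd(q_n)\le C_n\Big(\sqrt{\frac w\kappa}+\frac ws(\ln\Lambda)^{(n-2)_+}\Big).
\end{equation}
For $n\le2$ this is part of Proposition \ref{prop:gen}. Let $j:=n-2\ge1$, take the measures $\gamma_d$ of Lemma \ref{lem:coef}, and put $\eta_d:=\gamma_{2d}-\gamma_d$. Then $\|\eta_d\|\le C_nd^j$, and the moments of $\eta_d$ of order less than $d$ vanish.

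Since $|q_p|\le16^{-p}$, the integrals $\int M\,d\gamma_d$ converge, uniformly in $J$, to the coefficient of $z^j$ in \eqref{eq:M}. Thus
\[
\frac{(-1)^{n-1}}n\,q_n=\sum_{d\in\{1,2,4,\dots\}}\int M\,d\eta_d.
\]
Let $d_*$ be the least power of two with $2^{d_*}\ge\Lambda^2$, so that $d_*\le C\ln\Lambda$. For $d<d_*$ we use Proposition \ref{prop:gen}. For $d\ge d_*$ we expand $M$ and use Proposition \ref{prop:rough}:
\[
\sd\Big(\int M\,d\eta_d\Big)\le\|\eta_d\|\sum_{p\ge d+2}\sd(q_p)\le C_nd^j4^{-d}\Lambda^2\Delta\le C_nd^j2^{-d}\Delta.
\]
Summing over the powers of two gives
\[
\sd(q_n)\le C_n\Delta\sum_dd^j2^{-d}+C_n\frac ws\sum_{d<d_*}d^j\le C_n\Big(\Delta+\frac ws\,d_*^j\Big),
\]
which proves \eqref{eq:qn}.

For $\theta\in\{-1,1\}^n$, the family $f_i^\theta:=(16n)^{-1}\sum_l\theta_lh_{i,l}$ is admissible. The polarisation identity reads
\[
\la R^h\ra=\frac{(16n)^n}{2^nn!}\sum_\theta\theta_1\cdots\theta_n\,q_n(f^\theta).
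\]
Hence $\sd(\la R^h\ra)$ also obeys \eqref{eq:qn}. By Lemma \ref{lem:rep}, the thermal variance of $R^h$ is at most $n^2/\kappa\le n^2w/\kappa$. Adding the two variances and noting that $|R^h|\le1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Let $R_j:=N^{-1}\sum_i\prod_lh_{j,l}(\sigma_i^l)$. By exchangeability, the first term in the statement is within $C_r/N$ of $\E\la\prod_jR_j\ra$, and the second equals $\prod_j\E\la R_j\ra$. Expand $\prod_jR_j$ in the differences $R_j-\E\la R_j\ra$. The linear terms have mean zero. By Cauchy--Schwarz, the terms of higher order contribute at most $C_r\max_j\err(R_j)$. Now apply Theorem \ref{thm:upper}.
\end{proof}

\subsection{Proof of optimality [Theorem \ref{thm:lower}]}

We construct three models, each with a smooth, concave, exchangeable Hamiltonian. The one with the largest variance proves the theorem.

\paragraph{The term $w/(N\eps)$.} Let $J$ be uniform on $\{0,1\}$, and put
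\[
\tau:=\tfrac12\min\big\{1,\sqrt{w/(N\eps)}\big\},\qquad\bar\sigma:=\frac1N\sum_i\sigma_i,\qquad y:=\frac{1-\bar\sigma}\tau.
\]
For a large parameter $K$ define
\[
\HH(\sigma\mid J):=-K\|\sigma-\bar\sigma\mathbf 1\|^2+N\eps\bar\sigma-w\sqrt{(y-J)^2+K^{-1}}.
\]
The two possible Hamiltonians differ by at most $w$. Hence $v_N\le w^2/4$ and \eqref{F} holds. As $K\to\infty$, dominated convergence shows that the regularised Gibbs measure tends weakly to the law of $(1-\tau y)\mathbf 1$, where $y\in[0,2/\tau]$ has density proportional to
\[
\exp\big(-N\eps\tau^2y^2/2-w|y-J|\big).
\]

If $J=0$, then $y$ is stochastically smaller than a standard exponential variable, so $y\le1/3$ with probability at least $1/4$. If $J=1$, the density increases on $[0,1]$ because $N\eps\tau^2\le w/4$. On $[1,\infty)$ it drops by a factor of at least $e$ over each unit step. Thus $[0,2/3]$ has at most twice the mass of $[2/3,1]$, and $[2,\infty)$ has at most the mass of $[1,2]$. It follows that $y\in[2/3,2]$ with probability at least $1/4$.

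Write $|k|:=\sum_lk_l$. In the limit, each of the events $R^{(k)}\ge(1-\tau/3)^{|k|}$ and $R^{(k)}\le(1-2\tau/3)^{|k|}$ has probability at least $4^{-n}/2$. For large $K$ we conclude that
\[
\err(R^{(k)})\ge c_k\min\{1,w/(N\eps)\}.
\]

\paragraph{The term $w^2/s^2$.} Let $J$ be Bernoulli with parameter $b:=\frac14\min\{1,w^2/s^2\}$. Take $\HH(\sigma\mid J):=-K\|\sigma-J\mathbf 1\|^2+c(J)$, with $c(J)$ chosen so that $F^{(0)}=0$. Then $|F^{(V)}|\le s$, so $v_N\le4bs^2\le w^2$ and \eqref{F} holds. As $K\to\infty$,
\[
\err(R^{(k)})\to b(1-b)\ge\tfrac3{16}\min\{1,w^2/s^2\}.
\]

\paragraph{The logarithm.} It remains to treat the case in which $n\ge3$ and $\min\{w,s/w\}$ exceeds a large constant depending on $k$. We need the following signed measure.

\begin{lemma}\label{lem:eta}
Let $P$ be a real polynomial of degree $n\ge3$. For all $\beta\ge C_P$ there is a signed measure $\eta$ on $[-1,1]$ of total mass zero such that
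\[
\|\eta\|\le e^{4\beta},\qquad\Big|\int P\,d\eta\Big|\ge c_P\beta^{n-2},\qquad\Big|\int\ln(1+az)\,\eta(da)\Big|\le z^2\quad\text{for }|z|\le\tfrac12.
\]
\end{lemma}
\begin{proof}
For $\beta\ge1$ consider the complex measure
\[
\zeta(da):=\cosh(\pi\beta)\Big(\frac{1+a}{1-a}\Big)^{\ii\beta}\frac{da}{\pi\sqrt{1-a^2}}.
\]
Euler's beta integral gives, for $X,Y>0$ and $0<\operatorname{Re}r<1$,
\[
\int_0^1\frac{u^{r-1}(1-u)^{-r}}{Xu+Y(1-u)}\,du=\frac{\pi}{\sin(\pi r)}\,X^{-r}Y^{r-1}.
\]
With $u=(1+a)/2$, $r=1/2+\ii\beta$, $X=1+z$ and $Y=1-z$, this becomes
\[
S(z):=\int\frac{\zeta(da)}{1+az}=\frac{e^{-2\ii\beta\operatorname{artanh}z}}{\sqrt{1-z^2}}\qquad(-1<z<1).
\]
Comparing Taylor coefficients shows that $\int a^p\,\zeta(da)$ is a polynomial in $\beta$ with leading term $(2\ii\beta)^p/p!$. Also $S(0)=1$, $S'(0)=-2\ii\beta$, and $|S''|\le C\beta^2$ on $[-1/2,1/2]$.

The measure $\tilde\zeta:=\zeta-(1-2\ii\beta)\delta_0-2\ii\beta\delta_1$ has mass zero and norm at most $\cosh(\pi\beta)+1+4\beta\le e^{4\beta}$. For $|z|\le1/2$, the function $U(z):=\int\ln(1+az)\,\tilde\zeta(da)$ satisfies
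\[
|U'(z)|=\Big|\frac{1-S(z)}z-\frac{2\ii\beta}{1+z}\Big|\le C_0\beta^2|z|
\]
with an absolute constant $C_0\ge1$. Since $U(0)=0$, the measure $\eta:=\operatorname{Re}(\ii^{-n}\tilde\zeta)/(C_0\beta^2)$ has all the required properties for large $\beta$.
\end{proof}

Let $\mu$ be the probability measure proportional to $e^{x-x^2/2}dx$ on $[-1,1]$. Put $\chi(x):=(x-\int u\,\mu(du))/4$, so that $|\chi|\le1/2$. For $a\in[-1,1]$, let $\mu_a$ be the probability measure $(1+a\chi)\mu$.

Under $\mu$, the covariance of $x$ and $x^r$ is positive for every integer $r\ge1$. For odd $r$, both functions are increasing. For even $r$, the conditional mean of $x$ given $|x|$ is $|x|\tanh|x|$, which increases with $|x|$. Hence the polynomial
\[
P(a):=\prod_{l=1}^n\int x^{k_l}\,\mu_a(dx)
\]
has degree exactly $n$. Apply Lemma \ref{lem:eta} to it with $\beta:=\frac14\ln\min\{w,s/w\}$, and set
\[
\theta:=\frac w{40s},\qquad b:=\frac{\theta\|\eta\|}2\le\frac1{80}\min\Big\{1,\frac{w^2}s\Big\},\qquad\nu_\pm:=(1-b)\delta_0+\theta\eta^\pm.
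\]
The $\nu_\pm$ are probability measures with $\nu_+-\nu_-=\theta\eta$.

The disorder consists of a uniform sign $\xi$ and of variables $a_1,\dots,a_N$ that, given $\xi$, are independent with law $\nu_\xi$. Take
\[
\HH(\sigma\mid J):=\sum_i\Big(\sigma_i-\frac{1-\eps}2\sigma_i^2+\ln\big(1+a_i\chi(\sigma_i)\big)\Big).
\]
This is concave because $\chi$ is affine and $\eps\le1$. The regularised measure is $G=\bigotimes_i\mu_{a_i}$, and $F^{(0)}$ is deterministic. Since $\la R^{(k)}\ra=N^{-1}\sum_iP(a_i)$, conditioning on $\xi$ gives
\[
\err(R^{(k)})\ge\frac{\theta^2}4\Big(\int P\,d\eta\Big)^2\ge c_k\frac{w^2}{s^2}(\ln\Lambda)^{2(n-2)}.
\]

We are left to check \eqref{F}, which here is the same as $v_N\le w^2$. Fix $V$ with $|V|\le s$ and regard $X:=\ln\la e^V\ra$ as a function of $a\in[-1,1]^N$. Let $X_i$ be its value when $a_i$ is replaced by $0$. Then
\[
X=X_i+\ln(1+a_iz_i),
\]
where $z_i$ is the mean of $\chi(\sigma_i)$ under the $V$-tilted measure with $a_i=0$. In particular $|z_i|\le1/2$, and $z_i$ does not depend on $a_i$. We claim that
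\begin{equation}\label{eq:zi}
\sum_iz_i^2\le9s\qquad\text{for every }a.
\end{equation}

Under $G$, the variables $g_i:=\chi(\sigma_i)/(1+a_i\chi(\sigma_i))$ are independent, centred and bounded by $1$. Under the probability measure $G'\propto e^VG$, their means are $\lambda_i:=\partial X/\partial a_i=z_i/(1+a_iz_i)$. Since $dG'/dG\le e^{2s}$, Jensen's inequality and Hoeffding's lemma give
\[
\sum_i\lambda_i^2\le\ln G'\big(e^{\sum_i\lambda_ig_i}\big)\le2s+\frac12\sum_i\lambda_i^2.
\]
Thus $\sum_i\lambda_i^2\le4s$, and \eqref{eq:zi} follows from $|z_i|\le\frac32|\lambda_i|$.

Given $\xi$, the variables $a_i$ and $z_i$ are independent and $\E[a_i^2\mid\xi]\le b$. The Efron--Stein inequality and \eqref{eq:zi} yield
\[
\Var(X\mid\xi)\le\sum_i\E[(X-X_i)^2\mid\xi]\le4\sum_i\E[a_i^2z_i^2\mid\xi]\le36bs.
\]
For $u\in[0,1]$, let $\E_u$ be the expectation when the $a_i$ are independent with law $u\nu_++(1-u)\nu_-$. Lemma \ref{lem:eta} and \eqref{eq:zi} give
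\[
\Big|\frac d{du}\E_uX\Big|=\theta\,\Big|\sum_i\E_u\int\ln(1+az_i)\,\eta(da)\Big|\le9\theta s.
\]
So the two conditional means of $X$ differ by at most $9\theta s$. Altogether, $\Var X\le36bs+(9\theta s/2)^2\le w^2$.\qed

\subsection{Proof of Theorem \ref{thm:unreg}}

Here $G$ and $\la\cdot\ra$ refer to the unregularised model. For $\eps\in\R$ let $G_\eps$ be the probability measure proportional to $e^{-\eps\|\sigma\|^2/2}G$.

\emph{The bound \eqref{eq:unreg}.} Fix $0<\eps\le s/N$. Since
\[
\ln G_\eps(e^V)=\ln\la e^{V-\eps\|\sigma\|^2/2}\ra-\ln\la e^{-\eps\|\sigma\|^2/2}\ra,
\]
the measure $G_\eps$ satisfies \eqref{F} with parameters $N\eps/2$ and $2w$. By Theorem \ref{thm:upper}, its value of $\err(R^{(k)})$ is at most $C_k\rho_n(N\eps,N\eps/2,2w)\le C_kw/(N\eps)$. Next, by Jensen's inequality,
\[
\E\KL(G\,|\,G_\eps)=\frac\eps2\E\la\|\sigma\|^2\ra+N\varphi_N(\eps)\le N\varphi_N(-\eps)+N\varphi_N(\eps).
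\]
Hence \eqref{eq:T2} gives $\E\,\mathcal W_2(G,G_\eps)^2\le2ND_N(\eps)$. On the cube, $R^{(k)}$ is $k_l/\sqrt N$-Lipschitz in the $l$-th replica. Coupling each replica optimally shows that the values of $\err(R^{(k)})^{1/2}$ for $G$ and $G_\eps$ differ by at most $|k|\sqrt{2D_N(\eps)}$. This proves \eqref{eq:unreg}.

\emph{(i) implies (ii).} A sub-extensive modification changes each $\ln\la e^V\ra$ by at most $2b_N$. It therefore preserves (i), and it satisfies \eqref{F} with $s=N$ and $w+2b_N=o(N)$ in place of $w$. Apply \eqref{eq:unreg} to it with $\eps$ fixed, let $N\to\infty$, and then let $\eps\downarrow0$.

\emph{(ii) implies (iii).} This is the case $k=(2)$, since $R^{(2)}=\|\sigma\|^2/N$.

\emph{(iii) implies (i).} Suppose that (i) fails. Then there are $\delta>0$, a subsequence, and numbers $\eps=\eps_N\to0$ along it with $D_N(\eps)\ge\delta$. By convexity, $D_N(\eps)\le\varphi_N'(\eps)-\varphi'_N(-\eps)$, so that
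\[
\E G_{-\eps}(R^{(2)})-\E G_\eps(R^{(2)})\ge2\delta.
\]
The measure $G_{-\eps}$ need not be log-concave, but the Hubbard--Stratonovich transformation writes it as a mixture of log-concave measures. Namely, sample $\sigma^0$ from $G_{-\eps}$, let $g$ be an independent standard Gaussian vector, and set $h:=\eps\sigma^0+\sqrt\eps\,g$. By Bayes' formula, the law of $\sigma^0$ given $(J,h)$ has Hamiltonian $\HH(\sigma\mid J)+h\cdot\sigma$.

Let $h':=h$ if $\|g\|_1\le N$, and $h':=0$ otherwise. Since $\E|g_1|<1$, we have $h'=h$ with probability tending to one. Also $|h'\cdot\sigma|\le(\eps+\sqrt\eps)N$ on $\Sigma_N$. Along the subsequence, use an independent fair coin to choose $\HH'$ between
\[
\HH+h'\cdot\sigma\qquad\text{and}\qquad\HH-\frac\eps2\|\sigma\|^2,
\]
and put $\HH'=\HH$ for all other $N$. This is a sub-extensive modification. The two conditional means of $R^{(2)}$ given the coin differ by at least $2\delta-o(1)$. Hence $\err(R^{(2)})\ge\delta^2-o(1)$ along the subsequence, and (iii) fails.\qed

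\end{document}
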